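# Displaced Weyl nodes and dynamical quantum phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which weak quenches of a three-dimensional Weyl semimetal produce a dynamical quantum phase transition (DQPT). For any number of bands and of filled bands, the thermodynamic rate function is non-analytic if and only if the quench moves at least one Weyl node. No genericity or non-resonance condition on the quench is needed. The first critical time is fixed by the largest displacement, and in the weak-quench limit the singular part follows a universal law with exponent $5/2$ and an explicit amplitude. For two bands we treat quenches of any strength. A mass quench out of a multi-Weyl semimetal with monopole charge $\nu$ has the exact onset exponent $3/2+1/\nu$. A four-band example shows that the restriction to weak quenches cannot be dropped in general.

## I. Introduction

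Trapped ions and cold atoms now give access to the return amplitude of a quenched many-body state [1,2]. Its rate function can be singular in time, which defines a DQPT [3]. A central question is which equilibrium properties force such a singularity.

For two-band insulators in two dimensions, Vajna and Dóra showed that a change in the modulus of the Chern number forces real-time zeros of the amplitude [4]. Lahiri and Bera studied two-dimensional momentum slices of a two-band Weyl semimetal and found that a change of the signed Chern number is sufficient but not necessary [5]. Schmitt and Kehrein found DQPTs for quenches inside the massless phase of the Kitaev honeycomb model [6]. For two bands, zeros occur exactly where the initial and final Bloch vectors are orthogonal [4], a condition recently applied to same-phase quenches by Haque [7]. Beyond two bands, Huang and Balatsky related DQPTs to nodes of wave-function overlaps, assuming ergodic dynamical phases [8], and Mendl and Budich examined their stability [9]. In three dimensions, Kosior and Heyl quenched an insulator into a two-band Weyl semimetal and found vortex loops, accompanied by jumps or divergences of the second derivative of the rate function [10]. Masłowski *et al.* related such singularities to the density of Fisher zeros, and noted that a vanishing density moves the singularity to higher derivatives [11].

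Here we start from the semimetal itself and work with the full three-dimensional rate function. In Sec. III we replace the sufficient condition of Ref. [5] by a necessary and sufficient one, which holds for all weak quenches and any number of bands. A zero at some momentum need not leave a singularity after the momentum integration, so Sec. IV derives a representation in which all singular contributions have the same sign. In Sec. V we use it to prove non-analyticity, to treat strong two-band quenches, and to compute the exponents and amplitudes set by the nodes.

## II. Model

Let $H_i(\mathbf k)$ and $H_f(\mathbf k)$ be $N\times N$ Bloch Hamiltonians on the three-dimensional Brillouin zone. We assume that they extend to bounded holomorphic functions on a strip $|\mathrm{Im}\,\mathbf k|<\kappa$, as is the case for finite-range hopping. The strength of the quench is
$$\varepsilon=\sup_{|\mathrm{Im}\,\mathbf k|<\kappa}\|H_f(\mathbf k)-H_i(\mathbf k)\|.$$

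Label the bands $E_1\le\dots\le E_N$. A *node* is a momentum where $E_r=E_{r+1}$. A node $\mathbf k_j$ of $H_i$ is *simple* if the degeneracy is exactly twofold and, on the degenerate doublet,
$$\mathbf q\cdot\nabla H_i(\mathbf k_j)=\mathbf w_j\cdot\mathbf q+(V_j\mathbf q)\cdot\boldsymbol\sigma,\qquad \det V_j\neq0 .$$

The lowest $r$ bands of $H_i$ are initially filled. This is the ground state when the Fermi surface consists of the nodes. If the columns of $B(\mathbf k)$ are the filled Bloch vectors, the Loschmidt overlap (LO) and the rate function, or dynamical free energy, are
$$G(\mathbf k,t)=\det\!\big[B^\dagger e^{-iH_ft}B\big],\qquad f(t)=-\int\frac{d^3k}{(2\pi)^3}\ln|G(\mathbf k,t)| . \tag{1}$$
A DQPT is a time at which $f$ is not real-analytic. Since $f$ is even, we take $t\ge0$.

For two bands, write $H_\alpha=e_\alpha+\mathbf h_\alpha\cdot\boldsymbol\sigma$ with $\alpha=i,f$. Put $h_\alpha=|\mathbf h_\alpha|$ and $\hat{\mathbf h}_\alpha=\mathbf h_\alpha/h_\alpha$. Then
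$$e^{ie_ft}G=\Gamma(\hat{\mathbf h}_i,\mathbf h_f,t),\qquad \Gamma(\mathbf n,\mathbf h,t)=\cos(ht)+i\,\mathbf n\cdot\mathbf h\,\frac{\sin(ht)}{h}. \tag{2}$$
With $h^2=\mathbf h\cdot\mathbf h$, the function $\Gamma$ is entire in all its arguments. For real arguments and a unit vector $\mathbf n$, it obeys $|\Gamma|\ge|\mathbf n\cdot\hat{\mathbf h}|$.

The model of Ref. [5], with hopping amplitudes $J$ and $J'$, is
$$\mathbf h=\Big(J\sin k_x,\ J\sin k_y,\ J\cos k_z+\tfrac{J'}2(b-\cos k_x-\cos k_y)\Big), \tag{3}$$
quenched from $b_i$ to $b_f$.

## III. Conditions for DQPT

Suppose that $H_i$ has nodes $\mathbf k_j$ and that all of them are simple. Define
$$\delta_j=\tfrac12\big[E^f_{r+1}(\mathbf k_j)-E^f_r(\mathbf k_j)\big],\qquad \delta=\max_j\delta_j,\qquad \tau_j=\frac{2\delta_jt}{\pi}-1 .$$
Thus $\delta_j=0$ means that $\mathbf k_j$ is still a node after the quench. For small $\varepsilon$, $H_f$ has a single node $\mathbf k_j'$ near $\mathbf k_j$, and
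$$\delta_j=|V_j(\mathbf k'_j-\mathbf k_j)|\,[1+O(\varepsilon)].$$
This follows from Eq. (6) below and the implicit function theorem.

**Theorem 1.** There are constants $\varepsilon_0,\eta,C>0$, depending only on $H_i$, $r$ and $\kappa$, such that every quench with $\varepsilon\le\varepsilon_0$ has the following properties.

(a) If $\delta=0$, then $|G|\ge1/2$ at all real momenta and times, and $f$ is analytic at all times.

(b) If $\delta>0$, then $f$ is analytic on $[0,t_c)$ and not analytic at $t_c$, where
$$\Big|\frac{2\delta t_c}{\pi}-1\Big|\le C\varepsilon .$$

(c) If $\delta>0$, then on $0\le t\le(1+\eta)\pi/(2\delta)$ we have $f=A-\sum_jS_j$, with $A$ analytic and $S_j\ge0$. The function $S_j$ vanishes for $\tau_j\le-C\varepsilon$. For $\tau_j\ge C\varepsilon$ it is positive, and
$$S_j=\frac{\sqrt2}{15}\,\frac{\delta_j^3}{|\det V_j|}\,\tau_j^{5/2}\,\Big[1+O\Big(\tau_j+\frac{\varepsilon}{\tau_j}\Big)\Big]. \tag{4}$$

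There is no lower bound on the displacement, which may be much smaller than $\varepsilon$. We prove (a) in this section and complete (b) and (c) in Sec. V A. In the proof, all constants and $O(\cdot)$ terms depend only on $H_i$, $r$ and $\kappa$.

### A. Reduction to the nodal doublet

Let $\mathcal H_\alpha(\mathbf k)$ be the second-quantized Hamiltonian on the $r$-particle space at momentum $\mathbf k$. Then
$$G=\mathrm{tr}\,(Pe^{-i\mathcal H_ft}),$$
where $P$ is the rank-one projector on the ground state of $\mathcal H_i$.

Away from the nodes this ground state is nondegenerate. At a node, the lowest level of $\mathcal H_i$ is a doublet separated from all other levels. Its two states have the lowest $r-1$ bands filled and one particle in the crossing bands. The doublet therefore has the same velocity matrix $V_j$, and the same splitting, as the single-particle doublet.

Let $F_0$ be an isometry from $\mathbb C^2$ onto this doublet at $\mathbf k_j$. For complex $\mathbf k$ in a fixed small neighborhood of $\mathbf k_j$, let $\Pi_\alpha(\mathbf k)$ be the Riesz projector on the two lowest levels of $\mathcal H_\alpha$. It is holomorphic, and $\Pi_f-\Pi_i=O(\varepsilon)$ [12]. Put
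$$F_\alpha=\Pi_\alpha F_0(F_0^\dagger\Pi_\alpha F_0)^{-1/2},\qquad \tilde F_\alpha=(F_0^\dagger\Pi_\alpha F_0)^{-1/2}F_0^\dagger\Pi_\alpha .$$
Then $\tilde F_\alpha F_\alpha=1$ and $F_\alpha\tilde F_\alpha=\Pi_\alpha$, and $\tilde F_\alpha=F_\alpha^\dagger$ at real momenta. Since the range of $\Pi_\alpha$ is invariant,
$$\mathcal H_\alpha F_\alpha=F_\alpha\,(e_\alpha+\mathbf h_\alpha\cdot\boldsymbol\sigma). \tag{5}$$
The coefficients $e_\alpha$ and $\mathbf h_\alpha$ are holomorphic, and real at real momenta.

The frames and the coefficients change by $O(\varepsilon)$ in the quench. With $\mathbf x=V_j(\mathbf k-\mathbf k_j)$, Cauchy's estimate gives
$$\mathbf h_i=\mathbf x+O(|\mathbf x|^2),\qquad \mathbf h_f-\mathbf h_i=\mathbf d_j+O(\varepsilon|\mathbf x|),\qquad|\mathbf d_j|=\delta_j=O(\varepsilon). \tag{6}$$

Now insert $P=\frac12F_i(1-\hat{\mathbf h}_i\cdot\boldsymbol\sigma)\tilde F_i$ into $G$, replace the frames $F_i,\tilde F_i$ by $F_f,\tilde F_f$, and use Eq. (5). The anti-Hermitian part of $\mathcal H_f$ is $O(|\mathrm{Im}\,\mathbf k|)$, so $\|e^{-i\mathcal H_ft}\|\le e^{C|\mathrm{Im}\,\mathbf k|t}$. Also $\mathrm{Im}\,e_f=O(|\mathrm{Im}\,\mathbf k|)$. Hence
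$$e^{ie_ft}G=\Gamma(\hat{\mathbf h}_i,\mathbf h_f,t)+O\big(\varepsilon\,e^{C|\mathrm{Im}\,\mathbf k|\,t}\big). \tag{7}$$
At complex momenta, Eq. (7) holds wherever $\hat{\mathbf h}_i=\mathbf h_i/\sqrt{\mathbf h_i\cdot\mathbf h_i}$ has a continuation bounded by a fixed constant. The remote bands enter only through the error term, which is why their energies need no non-resonance condition.

### B. Momenta away from the displaced nodes

Choose fixed real neighborhoods of the nodes in which $h_i\ge0.9|\mathbf x|$.

Outside them, $\mathcal H_i$ has a uniform gap. The initial state then has weight $p=1-O(\varepsilon^2)$ in the ground state of $\mathcal H_f$, so $|G|\ge2p-1\ge1/2$.

Inside them, consider $\mathbf x\ne0$ with $|\mathbf x|\ge3\delta_j$. For small $\varepsilon$, Eq. (6) gives $|\mathbf h_f-\mathbf h_i|\le h_i/2$. Therefore $\hat{\mathbf h}_i\cdot\hat{\mathbf h}_f\ge\sqrt3/2$, and Eq. (7) gives $|G|\ge1/2$.

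We conclude that
$$|G(\mathbf k,t)|\ge\tfrac12\quad\text{for all real }t,\text{ outside the cores }|\mathbf x|<3\delta_j . \tag{8}$$
If $\delta=0$, the cores are empty. Lemma 1 below then proves Theorem 1(a).

### C. Strong multiband quenches

The smallness of $\varepsilon$ is needed. Take $r=1$ and $H_f=\mathrm{diag}(0,-2,1,2)$ in a basis $|0\rangle,\dots,|3\rangle$. Let $H_i$ act as the Weyl semimetal (3) on the span of $|0\rangle$ and $(|1\rangle+|2\rangle+|3\rangle)/\sqrt3$, and as a large positive constant on the orthogonal complement. If $p(\mathbf k)$ is the initial weight on $|0\rangle$, then
$$G=p+\tfrac13(1-p)\,(2\cos2t+e^{-it}).$$

The imaginary part vanishes only if $p=1$ or $t\in\pi\mathbb Z$, and in those cases $G\ge1/3$. By compactness and periodicity, $|G|$ is bounded away from zero, so $f$ is analytic.

This quench removes every node and sends every nonzero slice Chern number to zero, yet it produces no DQPT. It is consistent with Ref. [8], because commensurate energies violate the ergodicity assumed there.

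## IV. Zeros of the LO

### A. From zeros to singularities

In both lemmas, $y$ runs over a finite measure space with measure $\mu$, and all functions are measurable in $y$.

**Lemma 1.** Let $g(t;y)$ be holomorphic and uniformly bounded for $t$ in a complex disc about a real $t_0$. If $|g(t_0;y)|\ge c>0$ for all $y$, then $\int\ln|g|\,d\mu$ is real-analytic at $t_0$.

*Proof.* By Cauchy's estimate, $|g|\ge c/2$ on a smaller disc independent of $y$. There $\ln|g|$ is harmonic and uniformly bounded, so its integral is harmonic. ∎

The next lemma is a local form of Jensen's formula. It extends the familiar one-dimensional cusp [3] to families. We write $z_+=\max(z,0)$.

**Lemma 2.** Let $g(u,t;y)$ be holomorphic and uniformly bounded for $|u|<3a$ and $t$ in a complex disc about a real $t_0$. Suppose that, for all $t$ and $y$:

- $|g|\ge c>0$ on the circle $|u|=2a$;
- inside that circle $g$ has exactly one zero $u=X(t;y)$, counted with multiplicity;
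- $|X|\le a/2$.

Then, for real $t$ near $t_0$,
$$\int d\mu\int_{-a}^a\ln|g|\,du=A(t)+2\pi\int(\mathrm{Im}\,X)_+\,d\mu, \tag{9}$$
with $A$ real-analytic.

*Proof.* The root $X$ is holomorphic in $t$. By the maximum principle, $g/(u-X)$ and its reciprocal are uniformly bounded on $|u|\le2a$. This factor therefore contributes an analytic term, by Lemma 1.

Direct integration gives
$$\int_{-a}^a\ln|u-X|\,du=\mathrm{Re}\big[(a-X)\ln(a-X)+(a+X)\ln(a+X)-2a\big]+\pi|\mathrm{Im}\,X| .$$
The bracket is holomorphic for $|X|<a$. Write $|\mathrm{Im}\,X|=-\mathrm{Im}\,X+2(\mathrm{Im}\,X)_+$. Every term except the last is then a bounded harmonic function of $t$, and remains harmonic after integration over $y$. ∎

The last term in Eq. (9) is nonnegative, so different zeros cannot cancel. We will use this through the following observation.

> Suppose $f=A-S$ near $t_c$, with $A$ analytic. If $S=0$ to the left of $t_c$, and $S>0$ at times arbitrarily close to $t_c$ on the right, then $f$ is not analytic at $t_c$.

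This follows from the identity theorem. It requires no information on how the roots cross the real axis.

### B. Structure of zeros near a displaced node

Let $\delta_j>0$. In the core, write $\mathbf x=\delta_j\rho\,\mathbf n$ with
$$\mathbf n=\big(\sqrt{1-u^2}\cos\varphi,\ \sqrt{1-u^2}\sin\varphi,\ u\big),$$
taking the polar axis along $\hat{\mathbf e}=-\mathbf d_j/\delta_j$. The measure is
$$d^3k=\frac{\delta_j^3}{|\det V_j|}\,\rho^2\,d\rho\,du\,d\varphi .$$
Put $s=\delta_jt=\frac\pi2(1+\tau)$, so that $\tau=\tau_j$.

Let $0<\rho\le3$ and $0\le s\le\pi$. Let $u$ be either real in $[-1,1]$ or complex with $|u|\le3/4$. In the complex case $\mathbf n$ is holomorphic in $u$ and still obeys $\mathbf n\cdot\mathbf n=1$. Equation (6) gives
$$\mathbf h_i\cdot\mathbf h_i=\delta_j^2\rho^2[1+O(\varepsilon)],$$
so $\hat{\mathbf h}_i$ is holomorphic in $u$. It also gives
$$\hat{\mathbf h}_i=\mathbf n+O(\varepsilon),\qquad\mathbf h_f/\delta_j=\rho\,\mathbf n-\hat{\mathbf e}+O(\varepsilon).$$

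Moreover $|\mathrm{Im}\,\mathbf k|\,t=O(1)$, because the size of the core is inversely proportional to the time scale. Equation (7) therefore yields, uniformly,
$$g\equiv e^{ie_ft}G=g_0+O(\varepsilon),\qquad g_0=\cos(sw)+i(\rho-u)\frac{\sin(sw)}{w}, \tag{10}$$
where $w^2=1-2\rho u+\rho^2$. For real variables, $|g|=|G|$.

In this range, the real zeros of $g_0$ are exactly
$$u=\rho,\qquad\tau=\tau_0(\rho)\equiv(1-\rho^2)^{-1/2}-1=\tfrac12\rho^2+O(\rho^4). \tag{11}$$
They form a vortex loop on the sphere whose diameter joins the old and new nodes. The loop is born at the old node at $\tau=0$.

At $\rho=\tau=0$ we have $g_0=-iu$. Choose $\rho_0<1/4$ and $\eta<1$ so small that
$$|g_0+iu|\le\tfrac1{32}\qquad\text{for }|u|\le\tfrac12,\ |\rho|\le\rho_0,\ |\tau|\le\eta .$$
By Rouché's theorem, $g_0$ has exactly one root $X_0(\rho,\tau)$ in this $u$-disc. The function $\mathrm{Im}\,X_0$ is real-analytic and has three properties:

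1. It equals $\tan(\pi\tau/2)$ at $\rho=0$, where $g_0=\cos s-iu\sin s$.
2. It vanishes on the curve $\tau=\tau_0(\rho)$, where $X_0=\rho$.
3. It is even in $\rho$, since $g_0(-\rho,-\bar u)=\overline{g_0(\rho,u)}$.

It follows that
$$\mathrm{Im}\,X_0=\frac\pi2\,[\tau-\tau_0(\rho)]\,M(\rho,\tau),\qquad M=1+O(\rho^2+|\tau|). \tag{12}$$
Reduce $\rho_0$ and $\eta$ so that $1/2\le M\le2$. Then reduce $\eta$ further so that $2\eta<\tau_0(\rho_0)$.

For small $\varepsilon$, Eq. (10) gives $|g+iu|\le1/16$ on the same set. Hence $g$ also has exactly one root $X$ in the disc, and $|X|\le1/16$. The quotient $g_0/(u-X_0)$ is bounded away from zero there and $g_0(X)=O(\varepsilon)$, so
$$X=X_0+O(\varepsilon). \tag{13}$$

## V. Dynamical free-energy non-analyticities

### A. Weak quenches

We now prove Theorem 1(b) and (c). For $t\le(1+\eta)\pi/(2\delta)$, every $\tau_j$ is at most $\eta$. By Eq. (8) and Lemma 1, the region outside the cores contributes an analytic function. A node with $\delta_j=0$ has no core, and we set $S_j=0$ for it.

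Consider one core. By Eq. (11), all real zeros of $g_0$ with $\tau\le\eta$ lie in the set
$$\rho<\rho_0,\qquad|u|<1/4,\qquad\tau>-\eta .$$
On the compact complement of this set, $g_0$ is bounded away from zero. So is $g$ when $\varepsilon$ is small, and Lemma 1 applies there.

On the set itself we apply Lemma 2 with $a=1/4$ and $y=(\rho,\varphi)$. Its hypotheses hold around each real time. Indeed, for a fixed quench, $g$ is entire in $t$ and locally bounded uniformly in $u$ and $y$. The bound $|g+iu|\le1/16$ at a real time therefore gives $|g+iu|\le1/8$ in a complex disc of times independent of $y$.

The core thus contributes an analytic function minus
$$S_j(t)=\frac{\delta_j^3}{(2\pi)^2|\det V_j|}\int_0^{2\pi}\!d\varphi\int_0^{\rho_0}\!\rho^2\,(\mathrm{Im}\,X)_+\,d\rho . \tag{14}$$

By Eqs. (12) and (13), $\mathrm{Im}\,X$ lies between the two values
$$\frac\pi2M\,[\tau-\tau_0(\rho)\pm C'\varepsilon]$$
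for some constant $C'$. Take $C\ge2C'$ and $C\varepsilon_0<\eta$. Then $S_j=0$ for $-\eta<\tau\le-C\varepsilon$, so $S_j$ can be extended by zero to all earlier times. Also $S_j>0$ for $\tau\ge C\varepsilon$. This proves the decomposition in (c).

For $\tau\ge C\varepsilon$, the integrand in Eq. (14) is supported on $\rho^2=O(\tau)$. We have
$$\int_0^\infty\rho^2\big(\tau-\tfrac12\rho^2\big)_+d\rho=\frac{4\sqrt2}{15}\,\tau^{5/2}.$$
Replacing $\tau$ by $\tau\pm C'\varepsilon$ costs a relative error $O(\varepsilon/\tau)$. The corrections to $M$ and $\tau_0$ cost $O(\tau)$. The prefactor is $(2\pi)^{-2}\cdot2\pi\cdot\frac\pi2=\frac14$, which gives Eq. (4).

Finally, let $t_c$ be the infimum of the times at which $\sum_jS_j>0$. The bounds on $S_j$ locate $t_c$ as stated in (b). Before $t_c$ we have $f=A$, and the observation after Lemma 2 shows that $f$ is not analytic at $t_c$. ∎

### B. Two bands and arbitrary quench strength

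Put $D=\mathbf h_i\cdot\mathbf h_f$, and let $\Sigma$ be its zero set. Note that $\Sigma$ contains every node of either Hamiltonian.

**Theorem 2.** Let $N=2$. Suppose that all nodes of $H_i$, if any, are simple, that $H_f$ has finitely many nodes, and that $\nabla D\ne0$ on $\Sigma$. Then a DQPT occurs if and only if $\Sigma$ is nonempty. The first one occurs at
$$t_c=\frac{\pi}{2h_*},\qquad h_*=\max_\Sigma h_f .$$

This is the time at which the first vortex is created [10]. The theorem shows that $f$ is singular there, however degenerate the maximum is, and even if it sits at a node.

*Proof.* If $\Sigma$ is empty, then $|G|\ge\min|\hat{\mathbf h}_i\cdot\hat{\mathbf h}_f|>0$, and Lemma 1 applies. Otherwise $\Sigma$ is a surface, so $h_*>0$.

*Resolving the nodes.* Use polar coordinates at each node of $H_i$, so that the node is replaced by its sphere of directions. The zone becomes a compact analytic manifold with boundary. Because the nodes are simple, $h_i$ and $\hat{\mathbf h}_i$ are analytic on this manifold, up to and across the boundary. So are
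$$c=\hat{\mathbf h}_i\cdot\mathbf h_f\qquad\text{and}\qquad g=\Gamma(\hat{\mathbf h}_i,\mathbf h_f,t).$$
The set $\tilde\Sigma=\{c=0\}$ projects onto $\Sigma$.

For $t\le t_c$, the only zeros of $g$ occur at $t=t_c$ on the compact set $Z=\{y\in\tilde\Sigma:h_f(y)=h_*\}$. By Lemma 1, $f$ is analytic before $t_c$. Near $t_c$, only a neighborhood of $Z$ can give a singular contribution.

*Coordinates near $\tilde\Sigma$.* Consider the vector field $\boldsymbol\xi=-h_i\nabla D$. Since $h_i$ vanishes linearly in the radius, $\boldsymbol\xi$ is analytic in polar coordinates and tangent to the boundary. Its divergence is analytic as well. From $c=D/h_i$,
$$\boldsymbol\xi\cdot\nabla c=-|\nabla D|^2+c\,\nabla D\cdot\nabla h_i ,$$
which is negative on $\tilde\Sigma$.

The flow of $\boldsymbol\xi$ therefore gives coordinates $(y,\lambda)$ near $\tilde\Sigma$, with $y\in\tilde\Sigma$ and flow parameter $\lambda$. In them,
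$$d^3k=\mathcal J\,d\lambda\,d\mu(y),\qquad\mathcal J=\exp\int_0^\lambda\nabla\cdot\boldsymbol\xi\,d\lambda' .$$
Here $\mu$ is the unsigned flux of $\boldsymbol\xi$ through $\tilde\Sigma$, which is finite and positive on open sets. The analytic coordinate $u=\int_0^\lambda\mathcal J\,d\lambda'$ gives $d^3k=du\,d\mu$.

*The root.* At $y\in Z$, $u=0$ and $t=t_c$,
$$\partial_tg=-h_*,\qquad\mathrm{Im}\,\partial_ug=\partial_uc/h_*<0 .$$
The zero is thus simple, and the root $X$ obeys
$$\mathrm{Im}\,\partial_tX=\mathrm{Im}\,(h_*/\partial_ug)>0 .$$
By compactness, Lemma 2 applies, with $\mathrm{Im}\,\partial_tX>0$, for $t$ in an interval about $t_c$ and $y$ in a neighborhood $\mathcal N$ of $Z$ in $\tilde\Sigma$.

Shrink $\mathcal N$ so that $t(y)=\pi/(2h_f(y))$ lies in this interval. Since $X=0$ at $t=t(y)$, the sign of $\mathrm{Im}\,X$ is that of $t-t(y)$. Hence $\int_{\mathcal N}(\mathrm{Im}\,X)_+\,d\mu$ vanishes for $t\le t_c$ and is positive for $t>t_c$. The observation after Lemma 2 completes the proof. ∎

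The same proof applies to two-dimensional slices on which $H_i$ is gapped.

For the model (3), the quench is $\mathbf h_f=\mathbf h_i+\Delta\hat{\mathbf z}$ with $\Delta=J'(b_f-b_i)/2$. Let $\bar E(\mathbf k)$ be the upper band at the midpoint $(b_i+b_f)/2$. Then $D=\bar E^2-\Delta^2/4$.

Suppose $\Delta\neq0$ and $|\Delta|/2$ is not one of the finitely many critical values of $\bar E$. At any initial node we then have $\nabla D=-\Delta J\sin k_z\,\hat{\mathbf z}\ne0$, so the node is simple. Theorem 2 gives
$$\text{a DQPT occurs}\iff\min\bar E<\frac{|\Delta|}{2}<\max\bar E . \tag{15}$$
This single condition covers both the Chern-changing and the same-phase quenches of Ref. [5].

### C. Exact exponents for mass quenches

For a mass quench, the $5/2$ law holds at every strength and has a counterpart for nodes of higher charge. Consider layered two-band models
$$\mathbf h_i=\big(h_x(\mathbf k_\parallel),\,h_y(\mathbf k_\parallel),\,m(\mathbf k)\big),\qquad\mathbf h_f=\mathbf h_i+\Delta\hat{\mathbf z},$$
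where $\mathbf k_\parallel=(k_x,k_y)$ and $\Delta\ne0$. Put $h_\perp=(h_x^2+h_y^2)^{1/2}$.

Assume that $H_i$ has a finite, nonzero number of nodes. At node $j$, with $\mathbf y=\mathbf k_\parallel-\mathbf k_{\parallel,j}$, assume
$$v_{z,j}\equiv|\partial_{k_z}m|\ne0,\qquad h_\perp=v_j|\mathbf y|^{\nu_j}[1+o(1)],\qquad v_j>0 .$$
For a multi-Weyl node, $h_x+ih_y\simeq v_j(y_1\pm iy_2)^{\nu_j}$, and $\nu_j$ is the modulus of the monopole charge [13].

**Theorem 3.** The first DQPT occurs at exactly $t_c=\pi/(2|\Delta|)$. Near $t_c$ we have $f=A-\sum_jS_j$ with $A$ analytic. With $\tau=t/t_c-1$, each $S_j$ vanishes for $\tau\le0$. As $\tau\to0^+$,
$$S_j=\frac{2^{1/\nu_j-1/2}\,\nu_j}{(\nu_j+2)(3\nu_j+2)}\,\frac{|\Delta|}{v_{z,j}}\Big(\frac{|\Delta|}{v_j}\Big)^{2/\nu_j}\tau^{\,3/2+1/\nu_j}\,[1+o(1)] . \tag{16}$$

*Proof.* Reversing the signs of $m$ and $\Delta$ leaves $|G|$ unchanged, so take $\Delta>0$.

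*Location of the first zeros.* Consider the compact set of pairs $(\mathbf k,\mathbf n)$ with $|\mathbf n|=1$ and $\mathbf h_i=h_i\mathbf n$. A zero of $\Gamma(\mathbf n,\mathbf h_f,t)$ requires $\mathbf n\cdot\mathbf h_f=0$ and $h_ft\ge\pi/2$. The first condition implies $h_f^2+h_i^2=\Delta^2$. So there is no zero before $t_c$, and at $t_c$ zeros occur only at nodes of $H_i$. By Lemma 1, it suffices to study a small box around each node.

*An analytic substitute for $G$.* Since $|\mathbf h_i\times\mathbf h_f|=\Delta h_\perp$, Eq. (2) gives $h_ih_f|G|=|g|$, where
$$g=h_\perp^2+m(m+\Delta)+i\Delta h_\perp\cos\!\Big(t\sqrt{h_\perp^2+(m+\Delta)^2}\Big). \tag{17}$$
The function $\ln(h_ih_f)$ is integrable and independent of time. We may therefore replace $G$ by $g$ in the box.

Take $u=\pm(k_z-k_{z,j})$, with the sign chosen so that $\partial_um>0$. Because $h_\perp$ does not depend on $k_z$, the function $g$ is holomorphic in $u$ and $t$. At $\mathbf y=0$ it equals $m(m+\Delta)$, which has a simple zero at $u=0$. Lemma 2 thus applies on a small box, and
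$$S_j=\frac{1}{(2\pi)^2}\int(\mathrm{Im}\,X)_+\,d^2y .$$

*The root.* Regard Eq. (17) as a function of $m$. Its root near zero, $m_*(h_\perp,t)$, is holomorphic and satisfies
$$m_*=-ih_\perp\cos(\Delta t)+O(h_\perp^2)=ih_\perp\sin(\pi\tau/2)+O(h_\perp^2).$$
The root is real when $h_\perp^2+m(m+\Delta)=0$ and $h_ft=\pi/2$. In that case $h_f^2=\Delta^2-h_\perp^2+O(h_\perp^4)$, which defines an analytic curve
$$\tau=\tau_1(h_\perp)=\frac{h_\perp^2}{2\Delta^2}+O(h_\perp^4).$$

The analytic function $\mathrm{Im}\,m_*/h_\perp$ vanishes on this curve and has $\tau$-derivative $\pi/2$ at the origin. The map $u\mapsto m$ is real on the real axis, with derivative $v_{z,j}$ at the node. Therefore
$$\mathrm{Im}\,X=\frac{\pi h_\perp}{2v_{z,j}}\,[\tau-\tau_1(h_\perp)]\,[1+o(1)]\qquad\text{as }(\mathbf y,\tau)\to0 .$$
For a small enough box, $S_j$ thus vanishes for $\tau\le0$.

*The integral.* For $\tau>0$, define $Y$ by $v_jY^{\nu_j}=\Delta\sqrt{2\tau}$ and rescale $\mathbf y$ by $Y$. Dominated convergence gives
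$$S_j=\frac{\tau\,\Delta\sqrt{2\tau}\;Y^2}{4v_{z,j}}\int_0^1z^{\nu_j+1}(1-z^{2\nu_j})\,dz\;[1+o(1)] .$$
The integral equals $2\nu_j/[(\nu_j+2)(3\nu_j+2)]$, which yields Eq. (16). ∎

The onset exponent is thus $5/2$, $2$ and $11/6$ for single, double and triple Weyl nodes. If several charges are present, the largest dominates. For $\nu_j=1$, Eq. (16) agrees with Eq. (4), which was derived by integrating over a different variable. The single-Weyl onset is weaker than the quadratic one that corresponds to the jump in $f''$ found in Refs. [10,11].

For the model (3), let $b_i$ lie in the semimetal phase, with $\sin k_{z,j}\ne0$ at all nodes. Then every $b_f\ne b_i$ gives a DQPT at
$$t_c=\frac{\pi}{|J'(b_f-b_i)|},$$
and, as $\tau\to0^+$,
$$f-A\simeq-\frac{\sqrt2}{15}\,\Big|\frac{\Delta}{J}\Big|^3\,\tau^{5/2}\sum_j\frac1{|\sin k_{z,j}|} . \tag{18}$$

Reference [5] also found a logarithmic divergence of $f$ on a finite momentum grid, for a quench tuned with the system size. No fixed quench of the model (3) has such a divergence in the thermodynamic limit. Indeed, $|G|\ge|\hat{\mathbf h}_i\cdot\hat{\mathbf h}_f|$, and the logarithm of the right-hand side is integrable because $D$ is analytic and not identically zero. By dominated convergence, $f$ is bounded and continuous, both in three dimensions and on each slice.

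## VI. Conclusion

A weak quench of a Weyl semimetal produces a DQPT exactly when it moves a Weyl node, for any number of bands. The displacement fixes the first critical time, and the displacement together with the nodal velocities fixes the singular part of the rate function. For two bands we obtained a criterion at arbitrary quench strength. For mass quenches we obtained the exact onset exponent $3/2+1/\nu$, so the first singularity measures the monopole charge.

At fixed $\varepsilon$, Theorem 1 proves that a singularity exists but does not fix its exponent inside the narrow window $|\tau_j|\lesssim\varepsilon$. Fermi pockets, disorder and interactions are not covered by these results.
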